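\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb A}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\per}{\mathbf P}
\newcommand{\CP}{\mathcal P}\newcommand{\CF}{\mathcal F}\newcommand{\fa}{\mathfrak a}
\newcommand{\bs}{\backslash}\newcommand{\hgt}{\operatorname{ht}}\newcommand{\fl}{\mathfrak l}
\newcommand{\Res}{\operatorname*{Res}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Linear periods and standard $L$-functions]{Linear periods of the residual spectrum of $\GL_{2n}$ and standard $L$-functions}
\author{Claude}
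\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the regularized period over $\GL_p\times\GL_q$, twisted by an arbitrary character, of all square-integrable automorphic forms on $\GL_{p+q}$, and of all unitary Eisenstein series induced from discrete data at a parameter in general position. The period is either zero or an explicit product of the completed standard $L$-function, values of the exterior square $L$-function, and an entire local factor without common zeros. This determines the distinguished residual spectrum, extending and correcting a theorem of C.~Yang. For residual forms we also compare the period with the Petersson norm, and we identify it with the Mellin transform of a convergent Shalika period.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field with adele ring $\A$. Write $G_N=\GL_N$ and $|g|=|\det g|$. Let $G=G_N$ and $G'=G_p\times G_q$, where $p+q=N$ and $p,q\ge1$. Let $[G']^1$ be the quotient of $\{h\in G'(\A):|h|=1\}$ by $G'(F)$. Fix characters $\chi_1,\chi_2$ of $\R_+F^\times\bs\A^\times$, put $\eta=\chi_1\chi_2$, and set
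\[
\xi_s(h_1,h_2)=\chi_1(\det h_1)\chi_2(\det h_2)\,|h_1|^{2qs/N}|h_2|^{-2ps/N},\qquad s\in\C .
\]
On $[G']^1$ every automorphic character of $G'(\A)$ has this form. The linear period of an automorphic form $\varphi$ on $G(\A)$ is
\[
\per(\varphi,s)=\int_{[G']^1}\varphi(h)\xi_s(h)\,dh .
\]
For cusp forms, Friedberg and Jacquet \cite{FJ} showed that it vanishes if $p\ne q$, and that for $p=q$ it is the Mellin transform of the Shalika period and represents the standard $L$-function. It is also a residue of the Bump--Friedberg integral \cite{BF,Ma}.

For other automorphic forms the integral may diverge. We then let $\per(\varphi,s)$ denote its regularization in the sense of Zydor \cite{Z}, which goes back to \cite{JLR}. By \cite{MW1}, the discrete spectrum consists of the representations $\Sp(\sigma,d)$, with $\sigma$ cuspidal on $G_r(\A)$ and $N=dr$. Following Yamana's treatment of Galois periods \cite{Yam}, Yang \cite{Y} expressed the period on $\Sp(\sigma,d)$ as an integral of the period on $\Sp(\sigma,d-1)$, when $\chi_1$, $\chi_2$ and the central character of $\sigma$ are trivial. He also proved vanishing for $p\ne q$. The criterion for distinction that he deduced needs to be corrected; see Remark \ref{rem:Y}.

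Later work on noncuspidal forms concerns Eisenstein series. Matringe, Offen and Yang \cite{MOY} compute the period of those induced from cusp forms on $G_n\times G_n$. Chaudouard and Chen \cite[\S6.2]{CC} show that an Eisenstein series properly induced from a discrete representation can have a nonzero untwisted period only if $p=q$ and that representation has the form $\pi_1\boxtimes\pi_1^\vee$. Li \cite{Li} extends the Bump--Friedberg integral to regular cuspidal data.

Here we evaluate the period on the discrete spectrum and on these Eisenstein series by one formula. Consider
\begin{equation}\label{pi}
\pi=\Sp(\sigma_1,d_1)|\cdot|^{\lambda_1}\times\cdots\times\Sp(\sigma_l,d_l)|\cdot|^{\lambda_l},
\qquad \sum r_id_i=N,\quad\sum r_id_i\lambda_i=0 .
\end{equation}
Here $\sigma_i$ is cuspidal on $G_{r_i}(\A)$, with central character trivial on $\R_+$. The case $l=1$ is the discrete spectrum. For $l\ge2$ we realize $\pi$ by Eisenstein series, and we assume that $\lambda$ is purely imaginary and in general position (Section \ref{s:const}). Special values of $\lambda$ are not treated. When all $d_i$ equal $d$, we write
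\[
\pi=\Sp(\sigma,d),\qquad\sigma=\sigma_1|\cdot|^{\lambda_1}\times\cdots\times\sigma_l|\cdot|^{\lambda_l},\qquad r=\sum r_i .
\]

Fix a nontrivial character $\psi$ of $F\bs\A$. Let $S$ be a finite set of places, containing the infinite ones, outside which $\pi,\chi_1,\chi_2,\psi$ are unramified. We call $\sigma$ \emph{$\eta$-symplectic} if $L^S(z,\sigma,\wedge^2\otimes\eta)$ has a pole at $z=1$. The symbol $L^{S,*}(j,\cdot)$ stands for the residue if $j=1$ and for the value if $j\ge2$. Put $\Delta_m^S=\prod_{j=1}^m\zeta_F^{S,*}(j)$. All global measures are Tamagawa measures.

We now define the local factors. Let $p=q=n$ and $\pi=\Sp(\sigma,d)$ with $r$ even. Let $h_1$ act on the odd coordinates and $h_2$ on the even ones. Embed $G_j$ in the upper left corner of $G$, let $U_j\subset G_j$ be the upper unitriangular group, and let a prime denote intersection with $G'$. Put
\[
D=\left\{\begin{pmatrix}g&*\\0&u\end{pmatrix}:g\in G_{N-r},\ u\in U_r\right\},\qquad D_j=D\cap G_j .
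\]
The degenerate Whittaker function of $\varphi\in\pi$ is
\[
W_\varphi(g)=\int_{U_N(F)\bs U_N(\A)}\varphi(ug)\,\overline\psi\Bigl(\sum_{r\nmid j}u_{j,j+1}\Bigr)du .
\]
For such a function $W$, put $W^-_y(g)=|g|^{(1-r)/2}W(gy)$ for $g\in G_{N-r}$. This is a function of the same kind for $\Sp(\sigma,d-1)$. Define inductively
\begin{align}
\beta_S(W,s)&=\int_{D'_{N-1}(F_S)\bs G'_{N-1}(F_S)}\beta_S(W_h^-,s-\tfrac12)\,\xi_s(h)\,dh,\label{beta}\\
\gamma_S(W)&=\int_{D_{N-1}(F_S)\bs G_{N-1}(F_S)}\gamma_S(W^-_g)\,dg,\notag
\end{align}
starting from $\beta_S=W(1)$ and $\gamma_S=|W(1)|^2$ for $d=0$. The first integral is the local form of Yang's. Let $K$ be the standard maximal compact subgroup of $G(\A)$.

\begin{thm}\label{t1}
Let $\pi$ be as in \eqref{pi}. The meromorphic function $\per(\varphi,s)$ vanishes identically for all $\varphi\in\pi$, unless $p=q=n$ and $\pi=\Sp(\sigma,d)$ with $\sigma$ $\eta$-symplectic.

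In that case, let $\varphi\in\pi$ be a pure tensor fixed by $K^S$. The integrals \eqref{beta} converge for $\Re s$ large, and
\[
\beta_S^\natural(W_\varphi,s)=\beta_S(W_\varphi,s)\prod_{v\in S}L(s+\tfrac12,\pi_v\otimes\chi_{1,v})^{-1}
\]
extends to an entire function. For every $s\in\C$ it is nonzero for some such $\varphi$. Moreover,
\begin{equation}\label{main}
\per(\varphi,s)=\frac{\prod_{j=1}^dL^{S,*}(j,\sigma,\wedge^2\otimes\eta)}{2\,(\Delta_n^S)^2}\;
L(s+\tfrac12,\pi\otimes\chi_1)\;\beta_S^\natural(W_\varphi,s),
\end{equation}
where the constant is nonzero and $L(s+\frac12,\pi\otimes\chi_1)=\prod_{j=1}^dL(s+j-\frac d2,\sigma\otimes\chi_1)$ is the completed standard $L$-function.
\end{thm}

In the remaining statements $\sigma$ is cuspidal, so that $\pi=\Sp(\sigma,d)$ is discrete. We say that $\pi$ is \emph{$\xi_s$-distinguished} if $\per(\cdot,s)$ is not zero on $\pi$.

\begin{thm}\label{t2}
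\textup{(i)} For $\varphi\in\pi$ the function $\per(\varphi,s)$ is entire. If $r>1$ and $\varphi$ is $K$-finite, then for every $s\in\C$ it is the limit of the truncated periods $\int_{[G']^1}\Lambda^T\varphi\cdot\xi_s$ as $T\to\infty$.

\textup{(ii)} The representation $\pi$ is $\xi_s$-distinguished if and only if $p=q$, $\sigma$ is $\eta$-symplectic, and
\[
L(s+j-\tfrac d2,\sigma\otimes\chi_1)\ne0\qquad\text{for }j=1,\dots,d .
\]

\textup{(iii)} Let $p=q$ and $\Re s=0$. For $d$ even, $\pi$ is $\xi_s$-distinguished if and only if $\sigma$ is $\eta$-symplectic. For $d$ odd, it is $\xi_s$-distinguished if and only if $r$ is even and $\sigma$ is $\xi_s$-distinguished.
\end{thm}

\begin{thm}\label{t3}
Let $p=q=n$ and let $\sigma$ be $\eta$-symplectic. For $\varphi\ne0$ as in Theorem \ref{t1} and all $s\in\C$,
\[
\frac{|\per(\varphi,s)|^2}{\int_{[G]^1}|\varphi|^2}
=\frac{\Delta_{2n}^S\,|L(s+\frac12,\pi\otimes\chi_1)|^2}{4\,(\Delta_n^S)^4}
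\prod_{j=1}^d\frac{L^{S,*}(j,\sigma,\wedge^2\otimes\eta)}{L^S(j,\sigma,\mathrm{Sym}^2\otimes\eta)}
\cdot\frac{|\beta^\natural_S(W_\varphi,s)|^2}{\gamma_S(W_\varphi)} .
\]
\end{thm}

For $X\in M_{p\times q}$, let $u(X)$ be the element $\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$, written in the two blocks of $G'$. For $p=q=n$ put $\varphi^\psi(g)=\int_{M_n(F)\bs M_n(\A)}\varphi(u(X)g)\overline\psi(\tr X)\,dX$.

\begin{thm}\label{t4}
Let $p=q=n$. For $\varphi\in\pi$ the Shalika period
\[
\mathbf S(\varphi)=\int_{[G_n]^1}\varphi^\psi(g,g)\,\eta(\det g)\,dg
\]
converges absolutely. For $\Re s$ large,
\begin{equation}\label{mellin}
\per(\varphi,s)=\frac12\int_{G_n(\A)}\mathbf S\bigl((x,1)\varphi\bigr)\chi_1(\det x)|x|^s\,dx .
\end{equation}
The form $\mathbf S$ is nonzero on $\Sp(\sigma,d)$ if and only if $\sigma$ is $\eta$-symplectic.
\end{thm}

The induction on $d$ by means of a mirabolic Eisenstein series is due to Yamana and Yang. We prove it again, since we need all characters, all $\pi$ and the exact constant. Two further ideas give the theorems. First, for generic $s$ a period is determined by its values on vectors of a special shape at one finite place, and for these the unfolding converges absolutely. Second, $\beta_S(W,s)$ is the Mellin transform of a Shalika functional that does not depend on $s$. This locates all its zeros and poles.

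Sections \ref{s:not} and \ref{s:reg} contain the notation and the regularization. Section \ref{s:loc} is local, and Section \ref{s:const} lists the exponents. Section \ref{s:gen} treats generic $\pi$, and Theorem \ref{t1} is proved in Section \ref{s:main}. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{s:disc}, and Theorem \ref{t4} in Section \ref{s:sha}.

\section{Notation and preliminaries}\label{s:not}

We embed $\R_+$ in $\A^\times$ at the infinite places so that $|t|=t$. Let $B$ be the upper triangular Borel subgroup. The symbols $H_P$, $\rho_P$, $\delta_P$, $U_P$ and the height $\|g\|$ have their usual meaning \cite{MW2}, and $\rho=\rho_B$. Let $\CP_j\subset G_j$ be the stabilizer of the row vector $e_j=(0,\dots,0,1)$. Whenever $p=q$, we use the embedding of $G'$ given in the introduction.

On $F_v$ we use the $\psi_v$-self-dual measure, and on $G_m(F_v)$ the measure $|g|^{-m}\prod dg_{ij}$. The Tamagawa measure on $G_m(\A)$ is $(\Delta^S_m)^{-1}$ times the product of these measures over $S$ and of the measure outside $S$ that gives the maximal compact subgroup volume $1$. Conditions such as $|g|=1$ are imposed using $dt/t$ on $\R_+$. Thus $F^\times\bs\A^1$ has volume $1$. For a group $J=V\rtimes M$ with $V$ unipotent, quotients by $J$ are formed with the measure $\delta_J(m)^{-1}dv\,dm$ on the elements $vm$. For a Schwartz function $\Phi$ on $F_S^m$ we then have
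\begin{equation}\label{mir}
\int_{\CP_m(F_S)\bs G_m(F_S)}\Phi(e_mg)|g|\,dg=\int\Phi(x)\,dx=\hat\Phi(0).
\end{equation}

Automorphic forms are smooth and need not be $K$-finite. Their archimedean components are Casselman--Wallach representations, and $g\varphi$ denotes the right translate of $\varphi$. By the theorem of Dixmier and Malliavin \cite{DM}, a smooth vector is a finite sum of convolutions of smooth vectors with test functions on a given algebraic subgroup. These test functions may be supported arbitrarily near $1$.

Let $p=q=n$, and let $\phi(Y)=\int\check\phi(X)\psi(\tr XY)\,dX$ be a Schwartz function on $M_n$, local or adelic. For a smooth vector $w$ put $\phi\star w=\int\check\phi(X)\,u(X)w\,dX$. Then
\begin{equation}\label{star}
h(\phi\star w)=\phi^h\star hw,\qquad\text{where }\phi^h(Y)=\phi(h_2^{-1}Yh_1).
\end{equation}
If a continuous linear form $\fl$ satisfies $\fl(u(X)w)=\psi(\tr XY)\fl(w)$ for all $X$ and $w$, then $\fl(\phi\star w)=\phi(Y)\fl(w)$.

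The Euler product $L^S(z,\sigma,\wedge^2\otimes\eta)$ converges absolutely for $\Re z\ge2$, by the bounds of \cite{LRS}. If $\sigma$ is cuspidal and $\eta$-symplectic, then the pole at $z=1$ is simple, $r$ is even, $\omega_\sigma\eta^{r/2}=1$, and $\sigma^\vee\cong\sigma\otimes\eta$ \cite{JS2,Sh}. Here $\omega_\sigma$ is the central character.

\section{Regularized periods on $G\times G'$}\label{s:reg}

In this section we allow $pq=0$. Let $\CF$ be the set of semi-standard parabolic subgroups $P=MU_P$ for which $P'$ is standard in $G'$. They correspond to the sequences of nonzero pairs $(p_j,q_j)$ of nonnegative integers with sum $(p,q)$. We have $M=\prod G_{p_j+q_j}$ and $M'=\prod(G_{p_j}\times G_{q_j})$. Call $P$ \emph{balanced} if $p_j=q_j$ for all $j$. Put $[M']^{1,P}=\prod[G_{p_j}\times G_{q_j}]^1$.

View $\fa_P^G$ as a space of diagonal matrices of trace zero. Its measure is given by the traces of all blocks but one. For a maximal $R\in\CF$, let $\varpi_R\in\fa_R^G$ be the element whose eigenvalue on the first block exceeds that on the second by $1$. The $\varpi_R$ with $R\supset P$ form a basis of $\fa_P^G$. Let $v_P$ be its covolume, and let $\tau_P$ be the characteristic function of the open cone that it spans.

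Let $\varphi$ and $\varphi'$ be automorphic forms on $G$ and $G'$, both invariant under the central $\R_+$ of $G$. Put $f=\varphi\varphi'$ and $f_P=\varphi_P\varphi'_{P'}$ on $G'(\A)$, the subscripts denoting constant terms. Zydor's truncation for the diagonal subgroup $G'\subset G\times G'$ is
\[
\Lambda^{T,P}f(h)=\sum_{P_1\in\CF,\ P_1\subset P}(-1)^{\dim\fa_{P_1}^P}\sum_{\delta\in P_1'(F)\bs P'(F)}\hat\tau_{P_1}^P(H_{P_1}(\delta h)-T)\,f_{P_1}(\delta h),
\]
with Arthur's functions $\hat\tau$. Here $T$ is a real diagonal matrix that is sufficiently positive on the simple roots of $G'$, and $T\to\infty$ means that all these roots tend to infinity. The operator depends only on $f_P$, and on $M'(\A)$ it is the product of the truncation operators of the blocks. We write $\Lambda^T=\Lambda^{T,G}$.

We use two facts from \cite[\S3.7 and Theorem 3.9]{Z}. The first is the inversion formula
\begin{equation}\label{inv}
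f(h)=\sum_{P\in\CF}\ \sum_{\delta\in P'(F)\bs G'(F)}\tau_P(H_P(\delta h)-T)\,\Lambda^{T,P}f(\delta h).
\end{equation}
The second is that $\Lambda^{T,P}$ maps functions of uniform moderate growth continuously to functions that decrease rapidly on $[M']^{1,P}\times K'$.

In all our applications $f_P$ is a finite sum of components $f_{P,\nu}$ with
\[
f_{P,\nu}(e^Xh)=\delta_{P'}(e^X)e^{\nu(X)}f_{P,\nu}(h),\qquad X\in\fa_P^G .
\]
Call $f$ \emph{regular} if $\nu(\varpi_R)\ne0$ for all these exponents and all maximal $R\supset P$. It is enough to check this for $P=R$. For regular $f$ the regularized integral of \cite{Z} is
\begin{equation}\label{reg}
\int^*f=\sum_{P,\nu}\frac{v_P\,e^{\nu(T_P)}}{\prod_{R\supset P}(-\nu(\varpi_R))}\int_{K'}\int_{[M']^{1,P}}\Lambda^{T,P}f_{P,\nu}(mk)\,\delta_{P'}(m)^{-1}dm\,dk .
\end{equation}
Here $T_P$ is the projection of $T$ to $\fa_P^G$, and $dk$ is normalized to give the quotient measure on $P'(\A)\bs G'(\A)$. We put $\per(\varphi,s)=\int^*\varphi\xi_s$. Up to the choice of measure, this is the period studied in \cite{Y}.

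\begin{prop}\label{p:reg}
Let $f$ be regular. Then $\int^*f$ is independent of $T$ and invariant under right translation by $G'(\A)$. If $f$ is integrable on $[G']^1$, then $\int^*f$ is its integral.
\end{prop}

\begin{proof}
We write \eqref{reg} as a finite part, in the spirit of \cite{Ca}. Put
\[
\hgt(g)=\sup_{\gamma\in G(F)}\langle\rho,H_B(\gamma g)\rangle .
\]
This function is bounded below by reduction theory. Replacing $g$ by $gy$ changes each term of the supremum by at most $c(y)=C(1+\log\|y\|)$. For $y_0\in G'(\A)$ consider
\[
Z(t)=\int_{[G']^1}f(h)\,e^{-t\hgt(hy_0)}\,dh .
\]
We show that $Z(t)$ converges for $\Re t$ large, continues meromorphically, and has the value \eqref{reg} at $t=0$. All three assertions follow, the last by dominated convergence.

Let $P\in\CF$, $u\in U_P(\A)$, $y\in G(\A)$, and $X=\sum x_R\varpi_R$ with all $x_R\ge0$. We claim that
\[
\epsilon(X)=\hgt(ue^Xy)-\langle\rho_P,X\rangle
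\]
is bounded by $c(y)$, and is independent of $x_R$ in the range $x_R>2c(y)$. After conjugation by a permutation matrix we may assume that $P$ is standard. For $\gamma\in B(F)wB(F)$ we have $\langle\rho,H_B(\gamma ue^X)\rangle\le\langle\rho,wX\rangle$, with equality for $\gamma=1$. The right side is at most $\langle\rho,X\rangle$, and at most $\langle\rho,X\rangle-x_R$ if $\gamma\notin R(F)$. This gives the bound. It also shows that for $x_R>2c(y)$ the supremum may be taken over $R(F)$. For $\gamma\in R(F)$, adding $x\varpi_R$ to $X$ adds $x\varpi_R$ to $H_B(\gamma ue^Xy)$. The claim follows.

Now insert \eqref{inv} in $Z(t)$, unfold, and write $h=ue^{X+T_P}mk$. Apply the claim with $y=e^{T_P}mky_0$, and cut each half-line $x_R>0$ at $2c(y)$. This gives
\[
\int\tau_P(X)e^{\nu(X)-t\langle\rho_P,X\rangle-t\epsilon(X)}\,dX=\frac{v_P\,a(t)}{\prod_R\bigl(t\langle\rho_P,\varpi_R\rangle-\nu(\varpi_R)\bigr)} .
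\]
Here $a$ is entire, $a(0)=1$, and $a(t)$ grows at most polynomially in $\|y\|$, locally uniformly in $t$. The remaining integral over $u,m,k$ converges for all $t$, by the rapid decay of $\Lambda^{T,P}f_{P,\nu}$.
\end{proof}

\section{Local linear periods}\label{s:loc}

In the next lemma the field is $F_v$ with $v$ finite, and $\pi$ is a smooth representation of $G$ of finite length. For $p=q=n$, let $\pi^\circ$ be the span of the vectors $\phi\star w$ with $\phi\in C_c^\infty(G_n)$. For $p\neq q$ put $\pi^\circ=0$.

Let $\pi^\flat$ be the bottom step of the Bernstein--Zelevinsky filtration of $\pi|_{\CP_N}$ \cite{BZ}. It is a multiple of the representation compactly induced from a generic character of $U_N$. Its coinvariants under $U_P$ vanish for every proper standard $P$, and $\pi/\pi^\flat$ has no Whittaker functional. If $\pi$ has no Whittaker functional, then $\pi^\flat=0$. For $p=q=n$, call $w\otimes\Phi\in\pi\otimes\mathcal S(F_v^n)$ \emph{good} if $w\in\pi^\flat$ and $\Phi$ is the characteristic function of $e_nK_0$, where $K_0\subset G_n$ is a compact open subgroup such that $1\times K_0$ fixes $w$.

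\begin{lem}\label{l:loc}
\textup{(a)} For $\Re s$ outside a finite set, a $(G',\xi_s^{-1})$-equivariant linear form on $\pi$ that vanishes on $\pi^\circ$ is zero.

\textup{(b)} Let $p=q=n$. For $(\Re s,\Re z)$ outside finitely many lines, a $(G',\xi_s^{-1}|h_2|^{-z})$-equivariant linear form on $\pi\otimes\mathcal S(F_v^n)$ that vanishes on the good tensors is zero.
\end{lem}

Part (b) and the case $p\ne q$ of (a) are variants of results in \cite[\S5]{Y}.

\begin{proof}
(a) View $\pi$ as a $G'$-equivariant sheaf on the dual $M_{q\times p}$ of the group $\{u(X)\}$, and filter it by rank. For $p=q$ the part of rank $n$ is $\pi^\circ$. A nonzero form on $\pi/\pi^\circ$ gives a nonzero form on the graded piece of some rank $j<\max(p,q)$. Choose $Y:F_v^p\to F_v^q$ of rank $j$. By Frobenius reciprocity we obtain a nonzero form on $\pi$ that transforms by $\psi(\tr XY)$ under $u(X)$. Under the stabilizer $G'_Y$ it transforms by $\xi_s^{-1}$ times a fixed modulus character.

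Consider the parabolic subgroup fixing the flag $\ker Y\subset F_v^p\oplus\operatorname{im}Y$. Its unipotent radical is generated by unipotent elements of $G'_Y$ and by the $u(X)$ with $YXY=0$. Our form is invariant under all of these, so it factors through the Jacquet module, which has finite length. Hence there are only finitely many possibilities for $\xi_s$ on the center of $\GL(\ker Y)\times\GL(\operatorname{coker}Y)$. One of these two factors is nontrivial, so $\Re s$ lies in a finite set.

(b) By Frobenius reciprocity, the restriction of the form to $\pi\otimes\mathcal S(F_v^n\smallsetminus0)$ is
\[
w\otimes\Phi\longmapsto\int_{\CP_N'\bs G'}\fl(hw)\,\Phi(e_nh_2)\,\xi_s(h)|h_2|^z\,dh
\]
for a $\CP'_N$-equivariant form $\fl$. Taking $K_0$ small shows that $\fl$ factors through $\pi/\pi^\flat$.

Let $V_j$ be the unipotent radical of $\CP_j$, for $j\ge2$. The group $G'_{j-1}$ has two orbits on the characters of $V_j/V_j'$. One is the trivial character. The other is the orbit of $\psi(u_{j-1,j})$, with stabilizer $\CP'_{j-1}$. So a nonzero $\CP_j'$-equivariant form on a representation of $\CP_j$ gives a nonzero equivariant form either for $G'_{j-1}$ on the $V_j$-coinvariants, or for $\CP'_{j-1}$ on the twisted coinvariants. The character changes only by a fixed modulus character.

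Apply this repeatedly to $\pi/\pi^\flat$. The untwisted coinvariants that occur are derivatives of $\pi$, which have finite length. The center of $G_{j-1}$ therefore excludes them outside finitely many lines. The last twisted coinvariants are zero. Thus $\fl=0$. The original form then factors through $\Phi\mapsto\Phi(0)$, and the center of $G$ excludes this for all but finitely many $\Re z$.
\end{proof}

We also need the theory of the Friedberg--Jacquet integral, which does not require genericity. A \emph{Shalika functional} is a continuous linear form $\fl$ with
\[
\fl\bigl(u(X)(g,g)w\bigr)=\psi(\tr X)\,\eta(\det g)^{-1}\fl(w).
\]

\begin{prop}[{\cite[Proposition 3.1]{FJ}, \cite[Theorem 3.1]{AGJ}, \cite[Theorem A and \S5]{CS}}]\label{p:FJ}
Let $v$ be any place and let $\pi$ be an irreducible representation of $G_{2n}(F_v)$. The space of Shalika functionals on $\pi$ has dimension at most one. If $\fl$ is a nonzero one, then
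\[
Z_\fl(w,s)=\int_{G_n(F_v)}\fl\bigl((x,1)w\bigr)\chi_1(\det x)|x|^s\,dx
\]
converges absolutely for $\Re s$ large. The quotient $Z_\fl(w,s)/L(s+\frac12,\pi\otimes\chi_1)$ is entire, and for each $s$ it is nonzero for some $w$.
\end{prop}

\section{Constant terms and exponents}\label{s:const}

\subsection{Constant terms of $\pi$}
We say that $\lambda$ is in \emph{general position} if it avoids a countable union of proper analytic subsets, chosen so that the following hold.
\begin{itemize}
\item We have $\sum r_im_i\lambda_i\ne0$ for every integer vector $(m_i)$ not proportional to $(d_i)$.
\item The intertwining operators and Eisenstein series that occur in the constant terms below are holomorphic and injective at $\lambda$.
\item The factors of $L^S(z,\sigma,\wedge^2\otimes\eta)$ whose argument depends on $\lambda$ are finite and nonzero at $z=1$.
\end{itemize}
There is no condition for $l=1$. The factors in question have arguments $z+\lambda_i+\lambda_j$. So for $l\ge2$, $\sigma$ is $\eta$-symplectic exactly when $l=2$ and $\sigma_2\cong\sigma_1^\vee\otimes\eta^{-1}$. Again the pole is then simple, $r$ is even and $\omega_\sigma\eta^{r/2}=1$.

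We recall the constant terms of residual forms \cite[Lemma 6.1]{Yam} and of Eisenstein series \cite{BL}; see also \cite[\S6]{Y}. For $\varphi\in\pi$ and $P\in\CF$, the form $\varphi_P$ is a sum of components indexed by the decompositions
\[
d_i=\sum_jm_{ij},\qquad m_{ij}\ge0,\qquad\sum_ir_im_{ij}=p_j+q_j .
\]
This is compatible with taking further constant terms. Each component is an eigenfunction of $\exp\fa_P$. On the $j$th block it lies in a representation induced from twists of the $\Sp(\sigma_i,m_{ij})$, which is generic only if all $m_{ij}\le1$. For a maximal $R$, with $m_i=m_{i1}$, its exponent on $\varpi_R$ is $\langle\rho_R,\varpi_R\rangle+\sum r_im_i(\lambda_i-\frac12(d_i-m_i))$.

Let the first block of $R$ be $(a,b)$ and the second $(a',b')$. Then $\langle\rho_R-2\rho_{R'},\varpi_R\rangle=-\frac12(a-b)(a'-b')$. The exponents of $\varphi\xi_s$ are therefore
\begin{equation}\label{exp}
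\nu(\varpi_R)=\sum_ir_im_i\Bigl(\lambda_i-\frac{d_i-m_i}2\Bigr)-\frac{(a-b)(a'-b')}2+\frac{2s}N(qa-pb).
\end{equation}

\begin{lem}\label{l:exp}
The function $\varphi\xi_s$ is regular for all but finitely many $s$, and $\per(\varphi,s)$ is meromorphic. If $p\ne q$ and $pq\neq0$, it is identically zero.
\end{lem}

\begin{proof}
If $qa\ne pb$, then \eqref{exp} is a nonconstant function of $s$. If $qa=pb$, then $(a-b)(a'-b')\ge0$. In this case \eqref{exp} is negative when $(m_i)$ is proportional to $(d_i)$, and is not real otherwise. Meromorphy follows from \eqref{reg}. The last assertion follows from Proposition \ref{p:reg} and Lemma \ref{l:loc}(a).
\end{proof}

Suppose that $\pi=\Sp(\sigma,d)$ with $d\ge2$, and let $Q$ be the standard parabolic subgroup of type $(N-r,r)$. The component of $\varphi_Q$ with all $m_i=d-1$ is nonzero when $\varphi\ne0$. Its value at $\diag(g,m)y$ is
\begin{equation}\label{dag}
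|g|^{(r-1)/2}\,|m|^{(d-1)(1-r)/2}\,\varphi_y^\dagger(g,m),\qquad\varphi_y^\dagger\in\Sp(\sigma,d-1)\,\widehat\otimes\,\sigma .
\end{equation}
It is the only component that is generic in $m$. Hence
\[
\varphi_y^-(g)=|g|^{(1-r)/2}\int_{U_r(F)\bs U_r(\A)}\varphi_Q(\diag(g,u)y)\,\overline\psi\Bigl(\sum u_{j,j+1}\Bigr)du
\]
belongs to $\Sp(\sigma,d-1)$. Its degenerate Whittaker function is $(W_\varphi)_y^-$.

\subsection{The mirabolic Eisenstein series}
Let $p=q=n$ and $\Phi\in\mathcal S(\A^n)$. Define an automorphic form on $G'$ by
\[
E(h,\Phi,z)=|h_2|^z\int_{F^\times\bs\A^\times}\ \sum_{x\in F^n\smallsetminus0}\Phi(txh_2)\,|t|^{nz}\,d^\times t .
\]
It is holomorphic in $z$ except for at most simple poles at $0$ and $1$, and its residue at $1$ is $\hat\Phi(0)/n$ \cite[\S4]{JS1}. Sort the vectors $x$ by their first nonzero block. This gives $E_{P'}=\sum_{q_j>0}E_{P',j}$, where
\begin{equation}\label{Ej}
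E_{P',j}(h,z)=|h_2|^z\int_{F^\times\bs\A^\times}\sum_{x\in F^{q_j}\smallsetminus0}\int_{\A^{q_{>j}}}\Phi\bigl(t(0,x,y)h_2\bigr)dy\,|t|^{nz}\,d^\times t
\end{equation}
and $q_{>j}=\sum_{i>j}q_i$. This is a mirabolic Eisenstein series on $G_{q_j}$ at the point $(nz-q_{>j})/q_j$. So only the term with the smallest $j$ can have a pole at $z=1$, and its residue is $\hat\Phi(0)/n$. For $R\supset P$ as above, multiplication by $E_{P',j}$ adds to \eqref{exp}
\begin{equation}\label{expE}
\begin{cases}(n-b)(1-z)&\text{if block $j$ lies in the first block of $R$},\\ bz&\text{if it lies in the second.}\end{cases}
\end{equation}
The resulting exponents are nonconstant affine functions of $(s,z)$. Thus
\[
I(\varphi,\Phi,s,z)=\int^*\varphi\,\xi_s\,E(\cdot,\Phi,z)
\]
is meromorphic on $\C^2$. By Proposition \ref{p:reg}, it has the equivariance of Lemma \ref{l:loc}(b) in $\varphi\otimes\Phi$. If some $d_i\ge2$, then $\pi_v$ is not generic and $\pi_v^\flat=0$. Hence
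\begin{equation}\label{van}
I(\varphi,\Phi,s,z)\equiv0\qquad\text{if some }d_i\ge2 .
\end{equation}

\section{Global linear periods: the generic case}\label{s:gen}

Let $p=q=n$ and let all $d_i$ be $1$, so that $\pi=\sigma$ and $N=r$. For a Whittaker function $W$ put
\[
Z_S(W,\Phi_S,s,z)=\int_{U_N'(F_S)\bs G'(F_S)}W(h)\,\Phi_S(e_nh_2)\,\xi_s(h)|h_2|^z\,dh .
\]
This converges absolutely for $\Re s\ge0$ and $\Re z\ge1$; compare \cite{Ma}. Indeed, let $y_j=t_j/t_{j+1}$ for a diagonal matrix $t$. Since $\sigma_v$ is unitary and generic, $W(tk)$ is bounded by $\delta_B^{1/2}(t)\prod|y_j|^{\varepsilon-j/2}$ times a Schwartz function of the $y_j$, for some $\varepsilon>0$ \cite{JS2}. On the torus we have $\delta_B^{1/2}\delta_{B'}^{-1}=|h_1|^{1/2}|h_2|^{-1/2}$. Finally, the real part of the exponent of $|y_j|$ in $|h_1|^{s+1/2}|h_2|^{z-s-1/2}$ is at least $j/2$.

\begin{prop}\label{p:BF}
Assume $\omega_\sigma\eta^n=1$. Let $\varphi\in\sigma$ be fixed by $K^S$, and let $\Phi$ be the product of $\Phi_S$ with the characteristic function of the integral vectors outside $S$. Then
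\[
N\cdot I(\varphi,\Phi,s,z)=(\Delta_n^S)^{-2}L^S(s+\tfrac12,\sigma\otimes\chi_1)\,L^S(z,\sigma,\wedge^2\otimes\eta)\,Z_S(W_\varphi,\Phi_S,s,z)
\]
as meromorphic functions on $\Re s>0$, $\Re z>1$.
\end{prop}

\begin{proof}
Let $\Re s$ and $\Re(z-s)$ be large and differ by less than $1$. We show that for all $\varphi$ and $\Phi$,
\begin{equation}\label{unf}
N\cdot I(\varphi,\Phi,s,z)=\int_{U_N'(\A)\bs G'(\A)}W_\varphi(h)\,\Phi(e_nh_2)\,\xi_s(h)|h_2|^z\,dh .
\end{equation}
The proposition then follows from the unramified computation of \cite{BF}, since outside $S$ the $\chi_i$ are powers of the absolute value.

We begin with an estimate. Put $\Xi(g)=\sum_{\gamma\in U_N(F)\bs\CP_N(F)}|W_\varphi(\gamma g)|$. The usual gauge estimate \cite{JPSS} bounds $W_\varphi(tk)$ by a fixed power of $|t_1/t_N|$ times a Schwartz function of the $y_j$. Sum this first over the rational torus and then over the flag variety of $G_{N-1}$. For $k\in K$ and $g$ in a Siegel set of $G_{N-1}$ with first torus coordinate $t_1$, we get
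\[
\Xi(gk)\ll_A|g|^{-c}\,\mathcal E(g)\,(1+|t_1|)^{-A}\qquad\text{for all }A .
\]
Here $\mathcal E$ is a convergent Borel Eisenstein series, and $c$ and $\mathcal E$ do not depend on $A$. The last factor arises because every $\gamma g$ has a torus coordinate of absolute value $\gg|t_1|$. So for given $A$ we have $|g|^a\,\Xi(gk)\ll\|g\|^{-A}$ once $a$ is large. By the Iwasawa decomposition,
\begin{equation}\label{maj}
\int_{\CP_N'(F)\bs G'(\A)}\Xi(h)\,\bigl|\Phi(e_nh_2)\xi_s(h)\bigr|\,|h_2|^{\Re z}\,dh<\infty .
\end{equation}
In particular the right side of \eqref{unf} converges absolutely.

Both sides of \eqref{unf} are equivariant. By Lemma \ref{l:loc}(b) we may assume that $\varphi\otimes\Phi$ is good at one finite place $v$. If $\Phi(e_nh_2)\ne0$, then $h_v\in\CP_N'(F_v)(1\times K_0)$. All proper standard constant terms of $\varphi$ therefore vanish on $\CP_N(\A)h$. As for a cusp form, it follows that $\varphi(h)=\sum_{\gamma\in U_N(F)\bs\CP_N(F)}W_\varphi(\gamma h)$.

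By \eqref{maj}, the function $\varphi\xi_sE$ is integrable on $[G']^1$, so $I$ is its integral by Proposition \ref{p:reg}. A scalar $t$ has determinant $t^N$, and so
\[
N\cdot I=\int_{\CP_N'(F)\bs G'(\A)}\varphi(h)\,\Phi(e_nh_2)\,\xi_s(h)|h_2|^z\,dh .
\]
The unfolding of \cite{BF,Ma} now applies. Put $\varphi_j(h)=\sum_{\gamma\in U_j(F)\bs\CP_j(F)}W_\varphi(\gamma h)$. By the description of orbits in the proof of Lemma \ref{l:loc}(b),
\[
\int_{V_j'(F)\bs V_j'(\A)}\varphi_j(uh)\,du=\sum_{\gamma\in\CP'_{j-1}(F)\bs G'_{j-1}(F)}\varphi_{j-1}(\gamma h).
\]
Using this for $j=N,\dots,2$ gives \eqref{unf}. Every step is dominated by \eqref{maj}.
\end{proof}

\section{Global linear periods: the general case}\label{s:main}

In this section $p=q=n$, $\pi$ is as in \eqref{pi}, and $\Re s$ is large.

\subsection{The residue at $z=1$}
For discrete $\pi$, the next proposition is the main step of \cite[\S7]{Y}. See \cite{Bo} for a similar computation with Rankin--Selberg periods.

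\begin{prop}\label{p:res}
We have $n\Res_{z=1}I(\varphi,\Phi,s,z)=\hat\Phi(0)\per(\varphi,s)-\mathcal B$. Here $\mathcal B=0$ unless $\pi=\Sp(\sigma,d)$ with $d\ge2$ and $r$ even. In that case
\[
\mathcal B=r\int_{K'}I\bigl(\varphi_{k,s},\Phi_k,s+\tfrac{d-1}2,d\bigr)\,\xi_s(k)\,dk .
\]
Here $\varphi_{k,s}\in\sigma$ is given by $\varphi_{k,s}(m)=\per(\varphi_k^\dagger(\cdot,m),s-\frac12)$, we put $\Phi_k(x)=\Phi((0,x)k_2)$ for $x\in\A^{r/2}$, and $dk$ gives the measure on $Q'(\A)\bs G'(\A)$.
\end{prop}

\begin{proof}
By continuity we may assume that $\varphi$ is $K$-finite. We take the residue of \eqref{reg} term by term. For each $P$, consider first the $E_{P',j}$ with the smallest $j$. At $z=1$ its contribution \eqref{expE} to the exponents is zero, so no denominator vanishes. These terms contribute $\hat\Phi(0)\per(\varphi,s)/n$.

Any other pole comes from a denominator $\nu(\varpi_R)$. Since $\Re s$ is large, $R$ must be balanced. By the proof of Lemma \ref{l:exp}, block $j$ must lie in the second block of $R$. Then $b=\frac12\sum r_im_i$ and
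\[
\nu(\varpi_R)=\sum_ir_im_i\Bigl(\lambda_i+\frac{z-(d_i-m_i)}2\Bigr).
\]
If this vanishes at $z=1$, then $(m_i)$ is proportional to $(d_i)$, so $0<m_i<d_i$ for all $i$. It follows that $d_i-m_i=1$ for all $i$, and hence that all $d_i$ equal some $d\ge2$. Then $r=2(n-b)$ is even, $R=Q$, and the component of $\varphi_Q$ is \eqref{dag}. So only one denominator can vanish, and it equals $\frac12(N-r)(z-1)$. Since $v_Q=r(N-r)/N$,
\[
\Res_{z=1}\frac{v_Q}{-\nu(\varpi_Q)}=-\frac rn .
\]

The terms with this denominator are those with $P\subset Q$ that come from the product of \eqref{dag} with $\xi_sE_{Q',2}$. At $z=1$ their exponents vanish on $\fa_Q^G$. We may therefore replace $T_P$ and the other $\varpi_R$ by their projections to $\fa_P^Q$. The projected $\varpi_R$ form the basis attached to the Levi subgroup $G_{N-r}\times G_r$, and their covolume is $v_P/v_Q$. Thus the sum over $P\subset Q$ is formula \eqref{reg} for that Levi subgroup. These terms contribute
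\[
-\frac rn\int_{K'}\int^*_{[G'_r]^1}\int^*_{[G'_{N-r}]^1}\varphi_k^\dagger(g,m)\,(\xi_sE_{Q',2})\bigl(\diag(g,m)k\bigr)\big|_{z=1}\,dg\,dm\,dk .
\]
The integrand is a finite sum of products of a function of $g$ and a function of $m$. By \eqref{Ej},
\[
E_{Q',2}(\diag(g,m)k,1)=|g_2|\,|m_2|^{1-d}\,E(m,\Phi_k,d).
\]
For $|g|=|m|=1$ we have $\xi_s(g)|g_2|=\xi_{s-1/2}(g)$ and $\xi_s(m)|m_2|^{1-d}=\xi_{s+(d-1)/2}(m)$. This gives the formula for $\mathcal B$.
\end{proof}

We can now prove the vanishing assertion of Theorem \ref{t1}. The case $p\ne q$ is Lemma \ref{l:exp}. Suppose that all $d_i=1$. If $\omega_\sigma\eta^n\ne1$, then $\per=0$ by equivariance under the center. Otherwise, Propositions \ref{p:BF} and \ref{p:res} show that $\per=0$ unless $\sigma$ is $\eta$-symplectic. If some $d_i\ge2$, then \eqref{van} gives
\begin{equation}\label{rec}
\hat\Phi(0)\per(\varphi,s)=\mathcal B,
\end{equation}
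and the assertion follows by induction on $d$.

\subsection{The Euler product}
For the rest of this section, $\pi=\Sp(\sigma,d)$ with $\sigma$ $\eta$-symplectic. Let $\pi_S$ be the space of $K^S$-fixed vectors. Put
\[
C_d(s)=\tfrac12(\Delta_n^S)^{-2}\prod_{j=1}^dL^S(s+j-\tfrac d2,\sigma\otimes\chi_1)\,L^{S,*}(j,\sigma,\wedge^2\otimes\eta).
\]
This is holomorphic and nonzero for $\Re s$ large.

\begin{prop}\label{p:euler}
For $\Re s$ large and $\varphi\in\pi_S$, the integral \eqref{beta} converges absolutely and $\per(\varphi,s)=C_d(s)\beta_S(W_\varphi,s)$. This linear form on $\pi_S$ is not zero.
\end{prop}

\begin{proof}
We use induction on $d$. Put $\theta(\varphi)=\beta_S((W_\varphi)_1^-,s-\frac12)$. For $d=1$ this is the Whittaker functional. For $d\ge2$, it is obtained by applying to $\varphi_1^\dagger$ the tensor product of the nonzero form on $\Sp(\sigma,d-1)_S$ with the Whittaker functional on $\sigma_S$. The $\varphi_1^\dagger$ form a nonzero invariant subspace of the irreducible representation $\Sp(\sigma,d-1)_S\widehat\otimes\sigma_S$, hence a dense one. So in all cases $\theta$ is continuous and nonzero.

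From now on all groups in this proof are taken over $F_S$. We claim that
\begin{equation}\label{withPhi}
\hat\Phi_S(0)\per(\varphi,s)=C_d(s)\int_{D'\bs G'}\theta(h\varphi)\,\Phi_S(e_nh_2)\,\xi_s(h)|h_2|\,dh,
\end{equation}
with absolute convergence. For $d=1$ this follows from Propositions \ref{p:BF} and \ref{p:res} on letting $z$ decrease to $1$.

For $d\ge2$, apply Proposition \ref{p:BF} on $G_r$ to the right side of \eqref{rec}. This absorbs the factor $r$ and produces
\[
(\Delta_{r/2}^S)^{-2}L^S(s+\tfrac d2,\sigma\otimes\chi_1)\,L^S(d,\sigma,\wedge^2\otimes\eta).
\]
Passing from the adelic measure on $Q'\bs G'$ to the one over $F_S$ produces $(\Delta^S_{n-r/2}\Delta^S_{r/2}/\Delta^S_n)^2$. By \eqref{dag} and the induction hypothesis, the Whittaker function of $\varphi_{k,s}$ at $m\in G_r'$ is
\[
C_{d-1}(s-\tfrac12)\,|m|^{(d-1)(r-1)/2}\,\theta\bigl(\diag(1,m)k\varphi\bigr).
\]
The three constants multiply to $C_d(s)$. Moreover
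\[
|m|^{(d-1)(r-1)/2}\,\xi_{s+(d-1)/2}(m)\,|m_2|^d=\delta_{Q'}(\diag(1,m))^{-1}\,\xi_s(m)\,|m_2| .
\]
So the integrals over $m$ and $k$ combine to give \eqref{withPhi}.

To remove $\Phi_S$ and prove nonvanishing, we use a descent that goes back to Jacquet and Shalika, as in \cite{Yam} and \cite[\S8]{Y}. Define characters $\kappa_j$ of $G'_j$ by $\kappa_N=\xi_s|h_2|$ and $\kappa_{j-1}=\kappa_j\delta_{\CP_j'}^{-1}$. For $N-r\le j<N$ put
\[
b_j(\varphi)=\int_{D_j'\bs G_j'}\theta(h\varphi)\kappa_j(h)\,dh .
\]
Thus $b_{N-1}(\varphi)=\beta_S(W_\varphi,s)$ and $b_{N-r}=\theta$. For $N-r<j\le N$ and a Schwartz function $\phi$ on $F_S^j$, integration in stages gives
\begin{equation}\label{desc}
\int_{D_j'\bs G_j'}\theta(h\varphi)\phi(e_jh)\kappa_j(h)\,dh=\int_{\CP_j'\bs G_j'}b_{j-1}(h\varphi)\phi(e_jh)\kappa_j(h)\,dh .
\end{equation}
For $j=N$, the left side is the integral in \eqref{withPhi}. For $j<N$, it equals $b_j(\varphi_1)$, where $\varphi_1$ is the convolution of $\varphi$ along $V_{j+1}$ with the Fourier transform of $\phi$. Indeed, if $u\in V_{j+1}$ has last column $x$, then $\theta(hu\varphi)=\psi(e_jhx)\theta(h\varphi)$.

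Suppose that the left side of \eqref{desc} converges absolutely for all $\varphi$ and $\phi$. Then the integral of absolute values defining $b_{j-1}(h\varphi)$ is locally integrable in $h$. By the Dixmier--Malliavin theorem, $b_{j-1}$ converges absolutely on all of $\pi_S$. It is continuous by the Banach--Steinhaus theorem. By descending induction this holds for all $j$.

Now let $\phi$ concentrate at $e_j$ in \eqref{desc}. For $j=N$, \eqref{withPhi} and \eqref{mir} give $\per(\varphi,s)=C_d(s)b_{N-1}(\varphi)$. For $j<N$, we see that $b_j=0$ implies $b_{j-1}=0$. Since $\theta\ne0$, we conclude that $b_{N-1}\ne0$.
\end{proof}

\subsection{The local factor}
Write $\beta(\varphi,s)=\beta_S(W_\varphi,s)$. By Proposition \ref{p:euler}, for $\Re s$ large this is a continuous equivariant form on $\pi_S$, holomorphic in $s$. Define $Z_\fl$ over $F_S$ as in Proposition \ref{p:FJ}.

\begin{prop}\label{p:sha}
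There is a nonzero Shalika functional $\fl$ on $\pi_S$, independent of $s$, such that $\beta(\varphi,s)=Z_\fl(\varphi,s)$ for all pure tensors $\varphi$ and all $s$ with $\Re s$ large.
\end{prop}

\begin{proof}
The entry $X_{ij}$ of $u(X)$ lies in position $(2i-1,2j)$. Since $r$ is even, for upper triangular $X$ we have $u(X)\in U_N$ and $W_\varphi(u(X)g)=\psi(\tr X)W_\varphi(g)$. By Fourier inversion in these variables, $W_{\phi\star\varphi}(1)$ depends only on the restriction of $\phi$ to $U_n$, where the determinant is $1$.

Put $\phi_t(Y)=|Y|^t\phi(Y)$, and suppose that $\phi$ and $\phi_t$ both lie in $C_c^\infty(M_n(F_S))$. By \eqref{star},
\[
W_{\phi_t\star\varphi}(h)=|h_1|^t|h_2|^{-t}\,W_{\phi\star\varphi}(h),\qquad h\in G'(F_S).
\]
The integrals \eqref{beta} depend only on the function $W\xi_s$ on $G'(F_S)$. Hence, when $\Re s$ and $\Re(s+t)$ are large,
\begin{equation}\label{shift}
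\beta(\phi_t\star\varphi,s)=\beta(\phi\star\varphi,s+t).
\end{equation}

Fix a large $s_0$. The map $\phi\mapsto\beta(\phi\star\cdot\,,s_0)$ is a distribution on the group $G_n(F_S)$ with values in the dual of $\pi_S$. By \eqref{star} for $h=(x,1)$, it is equivariant under right translation. So there is a unique continuous linear form $\fl$ on $\pi_S$ with
\[
\beta(\phi\star\varphi,s_0)=\int_{G_n(F_S)}\phi(x)\,\fl\bigl((x,1)\varphi\bigr)\chi_1(\det x)|x|^{s_0}\,dx,\qquad\phi\in C_c^\infty(G_n(F_S)).
\]
Replacing $\varphi$ by $u(X)\varphi$ amounts to multiplying $\phi(x)$ by $\psi(\tr Xx)$. Together with \eqref{star} for $h=(g,g)$, this shows that $\fl$ is a Shalika functional. By Proposition \ref{p:FJ}, it is a product of local ones, and $Z_\fl$ converges on pure tensors. The right side above is $Z_\fl(\phi\star\varphi,s_0)$.

Put $\Omega=\beta-Z_\fl$. It satisfies \eqref{shift}, because $Z_\fl$ does. Hence $\Omega(\phi\star\varphi,s)=0$ for all $\phi\in C_c^\infty(G_n(F_S))$ and all $s$ with $\Re s$ large.

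Next, fix the finite components $\phi_v\in C_c^\infty(G_n(F_v))$ of $\phi$, and let $\phi_\infty$ range over $C_c^\infty(M_n(F_\infty))$. For each $s$, the map $\phi_\infty\mapsto\Omega(\phi\star\varphi,s)$ is a distribution supported on the zeros of the polynomial $|Y|_\infty^2$. It has finite order on compact sets. So for given $\phi$ there is an even integer $t\ge0$ with
\[
0=\Omega(\phi_t\star\varphi,s)=\Omega(\phi\star\varphi,s+t).
\]
The holomorphic function $\Omega(\phi\star\varphi,\cdot)$ thus has uncountably many zeros, and so vanishes. Take $\phi_\infty(Y)=\phi_0(\varepsilon Y)$ with $\phi_0(0)=1$, and let $\varepsilon\to0$. It follows that $\Omega(\varphi,s)=0$ whenever $\varphi_v\in\pi_v^\circ$ for all finite $v\in S$. Lemma \ref{l:loc}(a) removes this condition one place at a time. Finally, $\fl\ne0$ because $\beta\ne0$.
\end{proof}

Propositions \ref{p:FJ} and \ref{p:sha} give the assertions of Theorem \ref{t1} on $\beta_S^\natural$. Proposition \ref{p:euler} gives \eqref{main} for $\Re s$ large, and hence for all $s$. This completes the proof of Theorem \ref{t1}.

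\section{Distinguished residual spectrum}\label{s:disc}

From now on $\sigma$ is cuspidal and $\pi=\Sp(\sigma,d)$.

\begin{proof}[Proof of Theorem \ref{t2}]
If $r=1$, then $\per=0$ by Theorem \ref{t1}, and there is nothing more to prove. Let $r>1$, and put $J^T(\varphi,s)=\int_{[G']^1}\Lambda^T\varphi\cdot\xi_s$. This entire function is the term $P=G$ of \eqref{reg}. For $K$-finite $\varphi$, the integral over $[M']^{1,P}$ in any other term is a finite sum of products of such integrals, one for each block. These are taken on the representations $\Sp(\sigma,m_j)$, with $s$ shifted.

We first show, by induction on $N$, that $J^T=0$ if $p\ne q$. Here we allow $pq=0$. We have $\per=0$. For $pq\ne0$ this is Lemma \ref{l:exp}. For $pq=0$ it holds because $\per$ is a $G(\A)$-equivariant form on an irreducible representation of infinite dimension. Every $P\ne G$ has a block with $p_j\ne q_j$, so its term in \eqref{reg} vanishes by induction. Hence $J^T=0$ for generic $s$, and so for all $s$.

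Now let $p=q$. By what we have just shown, only balanced $P$ contribute to \eqref{reg}. For these, \eqref{exp} reads $\nu(\varpi_R)=-\frac12rm(d-m)$ with $0<m<d$. This is negative and independent of $s$. So $\per(\varphi,s)$ is entire, and continuous in $\varphi$ for every $s$. For balanced $P\ne G$, the coordinates of $T_P$ in the basis $(\varpi_R)$ tend to infinity with $T$, and so $e^{\nu(T_P)}\to0$. By induction on $d$, the truncated integrals over the blocks remain bounded. Hence $J^T\to\per$, which proves (i).

Part (ii) follows from Theorem \ref{t1}, since $L(s,\sigma\otimes\chi_1)$ is entire and the pure tensors span a dense subspace. By \cite{JS0} and the functional equation, the zeros of this $L$-function lie in $0<\Re s<1$. For $\Re s=0$, the point $s+j-\frac d2$ lies in that strip only if $d$ is odd and $j=\frac{d+1}2$. This gives (iii).
\end{proof}

\begin{rem}\label{rem:Y}
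Let $\chi_1=\chi_2=\omega_\sigma=1$ and let $r$ be even. The second theorem in the introduction of \cite{Y} asserts that $\Sp(\sigma,d)$ is $\xi_s$-distinguished exactly when $\sigma$ is $\xi_s$-distinguished (for $d$ even) or $\xi_{s-1/2}$-distinguished (for $d$ odd).

Let $\sigma$ come from an elliptic curve over $\mathbb Q$ with root number $-1$, and take $s=0$. By Theorem \ref{t2}, $\Sp(\sigma,2)$ is distinguished although $\sigma$ is not. With the two parities exchanged, the assertion is correct for $\Re s=0$, but it still fails for general $s$, for every $d\ge2$. Indeed, let $s_0$ be a zero of $L(\cdot,\sigma)$ and take $s=s_0-\frac d2$. Then the period on $\Sp(\sigma,d)$ vanishes. But $L(s,\sigma)\ne0$, and $L(s+\frac12,\sigma)\ne0$ when $d\ge3$. The reason is that the Euler product converges only for $\Re s$ large, so nonvanishing of its local factors is not enough.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t3}]
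Write $\|\varphi\|^2=\int_{[G]^1}|\varphi|^2$. Since $\sigma^\vee\cong\sigma\otimes\eta$, the function $L^S(z,\sigma\times\sigma^\vee)$ is the product of the twisted exterior and symmetric square $L$-functions, and both are real for real $z$. In view of \eqref{main}, it suffices to show that
\begin{equation}\label{pet}
\|\varphi\|^2=c\,\gamma_S(W_\varphi),\qquad c=(\Delta_N^S)^{-1}\prod_{j=1}^dL^{S,*}(j,\sigma\times\sigma^\vee).
\end{equation}
A formula of this kind is due to Yamana \cite{Yam}. We give a short proof, modelled on Siegel's mean value theorem, in order to fix the constant.

Let $d\ge2$. For $\Phi\in\mathcal S(\A^N)$ put
\[
A(\Phi)=\int_{[G]^1}|\varphi(g)|^2\sum_{x\in F^N\smallsetminus0}\Phi(xg)\,dg .
\]
Suppose first that $\Phi\ge0$. Unfold the sum, and apply Parseval's identity along $V_N,V_{N-1},\dots$ in turn. At the $i$th step, the trivial character gives the Whittaker coefficient in $G_i$ of the constant term of type $(N-i,i)$. This vanishes unless $i=r$. Hence
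\[
A(\Phi)=\int_{D(\A)\bs G(\A)}\|\varphi_g^-\|^2\,\Phi(e_Ng)\,|g|\,dg .
\]
By \eqref{dag}, this is an integral over $K$ of Rankin--Selberg integrals for $\sigma\times\sigma^\vee$ at the point $d$, so it converges \cite{JS1}. The identity therefore holds for all $\Phi$. It shows that $A(\Phi(t\,\cdot))=t^{-N}A(\Phi)$ for $t\in\R_+$. The same holds for the form $A^\vee$ attached to $\varphi({}^tg^{-1})$. Poisson summation now gives
\[
\Phi(0)\|\varphi\|^2+t^{-N}A(\Phi)=t^{-N}\hat\Phi(0)\|\varphi\|^2+A^\vee(\hat\Phi)
\]
for all $t$. Thus $A(\Phi)=\hat\Phi(0)\|\varphi\|^2$. By the unramified computation of \cite{JS1} and induction,
\[
\hat\Phi_S(0)\|\varphi\|^2=c\int_{\CP_N(F_S)\bs G(F_S)}\gamma_S(W_{g\varphi})\,\Phi_S(e_Ng)\,|g|\,dg .
\]
For $d=1$ the same identity is the residue of the Rankin--Selberg integral at $1$.

By \eqref{mir}, $c\,\gamma_S(W_{g\varphi})=\|\varphi\|^2$ for almost all $g$. Fatou's lemma gives $c\,\gamma_S(W_\varphi)\le\|\varphi\|^2$ for all $\varphi$. So the Hermitian form $\gamma_S$ is continuous, and \eqref{pet} follows.
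\end{proof}

\section{Shalika periods}\label{s:sha}

Let $p=q=n$, and put $\mathbf N(\varphi)=\int_{[G_n]^1}|\varphi^\psi(g,g)|\,dg$. By \eqref{star}, for $\phi\in\mathcal S(M_n(\A))$ supported on matrices that are invertible at some fixed place, Fourier expansion along $u(X)$ gives
\begin{equation}\label{four}
(\phi\star\varphi)(h)=\sum_{\gamma\in G_n(F)}\phi(h_2^{-1}\gamma h_1)\,\varphi^\psi(\gamma h_1,h_2).
\end{equation}

\begin{lem}\label{l:conv}
For all large $a$ and all $\varphi\in\pi$, both $\mathbf N(\varphi)$ and $\int_{G_n(\A)}\mathbf N((x,1)\varphi)|x|^a\,dx$ are finite.
\end{lem}

\begin{proof}
The cuspidal exponent of $\pi$ is negative. By \cite[I.4.1]{MW2}, there is therefore an $\varepsilon>0$ such that $\|\varphi\|_*=\sup|\varphi|e^{-(1-\varepsilon)\hgt}$ is finite for $K$-finite $\varphi$. By the Casselman--Wallach theorem it is finite on all of $\pi$. We have $\|y\varphi\|_*\ll\|y\|^C\|\varphi\|_*$, and so $\|\phi\star\varphi\|_*\ll_\phi\|\varphi\|_*$.

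Let $\phi_S\in C_c^\infty(G_n(F_S))$ be supported where $2^{-1/2}<|x|<2^{1/2}$. Let $\phi$ and $\phi^\circ$ be its products with the characteristic functions of the integral points outside $S$ of $M_n$ and of $G_n$, respectively. On $G_n(\A)$, the function $\phi^\circ$ equals $\phi$ where $|x|>2^{-1/2}$, and vanishes elsewhere. Put $\varphi^\circ=\int\phi^\circ(x)\,(x,1)\varphi\,dx$. For $|g|=1$, \eqref{four} gives
\[
(\varphi^\circ)^\psi(g,g)=\int_{y\in G_n(F)\bs G_n(\A),\ |y|>2^{-1/2}}(\phi\star\varphi)(y,g)\,dy ,
\]
and the integrand is supported in the image of $g\cdot\operatorname{supp}\phi^\circ$.

Let $g$ lie in a Siegel set, with torus part $t$, and let $\delta$ be the modulus character of the Borel subgroup of $G_n$. By the Iwasawa decomposition, that image has volume $\ll\delta(t)^{-1}$. On it we have $e^{\hgt(y,g)}\ll\delta_B^{1/2}(t,t)=\delta(t)^2$. Hence
\[
|(\varphi^\circ)^\psi(g,g)|\ll\delta(t)^{1-2\varepsilon}\|\varphi\|_* .
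\]
This is integrable on the Siegel set, so $\mathbf N(\varphi^\circ)\ll\|\varphi\|_*$ for all $\varphi\in\pi$.

The seminorm $\mathbf N$ is invariant under $(x,x)$, and $(1,x^{-1})$ commutes with $\varphi\mapsto\varphi^\circ$. Therefore $\mathbf N((x,1)\varphi^\circ)\ll\|x\|^C$. By the Dixmier--Malliavin theorem, every vector is a finite sum of vectors $\varphi^\circ$. So $\mathbf N((x,1)\varphi)\ll_\varphi\|x\|^C$ for every $\varphi$. Every vector is also a finite sum of vectors $\phi\star\varphi$ with $\phi\in\mathcal S(M_n(\A))$, and
\[
\mathbf N\bigl((x,1)(\phi\star\varphi)\bigr)=|\phi(x)|\,\mathbf N\bigl((x,1)\varphi\bigr).
\]
Finally, $\int_{G_n(\A)}|\phi(x)|\,\|x\|^C|x|^a\,dx$ converges for $a$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Lemma \ref{l:conv}, the Shalika period converges, and the right side of \eqref{mellin} is a $(G'(\A),\xi_s^{-1})$-equivariant form on $\pi$. By Lemma \ref{l:loc}(a), it suffices to prove \eqref{mellin} when the component of $\varphi$ at one finite place $v$ lies in $\pi_v^\circ$. In that case \eqref{four} gives
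\[
\varphi(h)=\sum_{\gamma\in G_n(F)}\varphi^\psi(\gamma h_1,h_2).
\]
By Lemma \ref{l:conv}, $\varphi\xi_s$ is integrable on $[G']^1$, and by Proposition \ref{p:reg} its integral is $\per(\varphi,s)$. As in \cite{FJ}, unfold the sum and put $h=(gx,g)$. Since $|h|=|g|^2|x|$, the condition $|h|=1$ contributes the factor $\frac12$. This proves \eqref{mellin}.

If $\mathbf S=0$, then $\per\equiv0$. Conversely, suppose that $\per\equiv0$. Applying \eqref{mellin} to $\phi\star\varphi$ gives
\[
\int_{G_n(\A)}\phi(x)\,\mathbf S\bigl((x,1)\varphi\bigr)\chi_1(\det x)|x|^s\,dx=0\qquad\text{for all }\phi\in\mathcal S(M_n(\A)).
\]
The continuous function multiplying $\phi$ is integrable, so it vanishes, and $\mathbf S=0$. The last assertion now follows from Theorem \ref{t1}.
\end{proof}

\end{document}
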